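# Conductance statistics, multifractality, and finite-size scaling at Anderson transitions in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations between the typical multifractal exponent $\alpha_0$ and the quasi-one-dimensional (Q1D) localization length $\xi$ have so far been obtained by postulating a conformal transformation law for a local operator. We remove this postulate for network models with random link phases. (i) Suppose that the transmission eigenvalues have a scaling limit with finite mean conductance and no ballistic channel. We prove that $\alpha_0$ and the amplitude $M/\xi$ then exist, and that each is determined by a decay rate of the limiting conductance. No conformal symmetry is used. (ii) The bulk and surface relations therefore hold if and only if two such rates coincide. In particular, they follow from conformal invariance of the conductance distribution alone. (iii) The result extends to all low Lyapunov exponents. The main tool is an avalanche principle for scattering matrices whose constants do not depend on the number of channels. Typical exponents are defined as slopes of moment exponents at $q=0^+$. Class C is not covered.

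## I. INTRODUCTION

Wave functions at an Anderson transition are multifractal [1]. In a system of size $R$, the moments of the local density of states (LDOS) scale as $\overline{\rho^q}\sim R^{-x_q}$, and the slope of $x_q$ at $q=0$ gives the typical exponent $\alpha_0$. Transfer-matrix studies measure a different quantity, the localization length $\xi$ of a long sample of width $M$.

Building on the work of Cardy, Ludwig and Janssen [2], Obuse, Subramaniam, Furusaki, Gruzberg and Ludwig [3] connected the two:

$$
\frac{M}{\xi_p}=2\pi(\alpha_0^b-2+x_\rho),\qquad \frac{M}{\xi_o}=\pi(\alpha_0^s-2+x_\rho). \tag{1}
$$

The labels $p,o$ refer to periodic and reflecting boundary conditions, and $b,s$ to the bulk and the surface. The density-of-states exponent $x_\rho$ vanishes in the Wigner-Dyson classes. The derivation assumes that the critical point is a conformal field theory in which $\rho^q$ is a primary field.

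These assumptions are now disputed. Together with Abelian fusion, they have been argued to force a parabolic spectrum, in conflict with numerical and exact results [4]. Mu, Saberi and Zirnbauer [5] defend conformal symmetry and modify the fusion hypothesis instead. The most general form of Eq. (1) is due to Babkin, Karcher, Burmistrov and Mirlin [6], who extended it to higher Lyapunov exponents and confirmed it numerically. They require only the exponential map, but they still postulate the transformation law of each local operator under it.

In this paper we assume nothing about local operators, not even that the LDOS obeys a power law. Our input is the conductance $g$ of macroscopic samples of fixed shape, labeled by the modulus $m$ of Table I. If the conductance statistics has a scaling limit, we show that in that limit

$$
-\frac{\ln g}{m}\to\sigma\qquad(m\to\infty) \tag{2}
$$

in probability, with one constant $\sigma$ for each family of shapes. We then prove

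$$
\alpha_0^b-2=\sigma^{\rm ann},\qquad \frac{M}{\xi_p}=2\pi\sigma^{\rm cyl}, \tag{3}
$$

$$
\alpha_0^s-2=\sigma^{\rm half},\qquad \frac{M}{\xi_o}=\pi\sigma^{\rm strip}. \tag{4}
$$

These identities hold whether or not the critical point is conformal. They give a necessary and sufficient condition for Eq. (1).

**Table I.** Families of samples. $L$ is the length, and $R_1<R_2$ are the radii.

| family | size | modulus $m$ | $\sigma$ equals |
|---|---|---|---|
| cylinder | $M$ | $2\pi L/M$ | $M/2\pi\xi_p$ |
| strip | $M$ | $\pi L/M$ | $M/\pi\xi_o$ |
| annulus | $R_1$ | $\ln(R_2/R_1)$ | $\alpha_0^b-2$ |
| half annulus | $R_1$ | $\ln(R_2/R_1)$ | $\alpha_0^s-2$ |

A connection between multifractality and transport through small contacts is familiar from field theory [7]. The difficulty in proving Eqs. (3) and (4) lies in the order of limits. The scaling limit sends the size to infinity at fixed $m$, whereas $\xi$ and $\alpha_0$ require $m\to\infty$ at fixed size. We must therefore join many blocks without losing a power of the channel number at each junction. Smirnov and Werner [8] solved the corresponding problem for percolation using the positivity of connection probabilities, which has no analogue for interfering amplitudes. We use instead a scattering version of the avalanche principle of Goldstein and Schlag [9].

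Section II states and proves the theorem. Section III applies it to the bulk and surface relations and describes its limits. Section IV concludes.

## II. CONDUCTANCE, LOCALIZATION LENGTH, AND MULTIFRACTALITY

### A. Assumptions and statement

We consider the Chalker-Coddington network [10], with one directed channel per link, and the $\mathbb Z_2$ network [11], with one Kramers pair per link. In both, every link has an independent, uniformly distributed phase.

A sample has leads on all links crossing its two ends. Side walls, if present, are reflecting and of the same type, so each end has equally many incoming and outgoing channels. To fix lattice details, a disc or half disc of radius $R$ consists of the nodes that can be reached from its central link without going beyond distance $R$. An annulus is the difference of two discs.

The scattering matrix has blocks $r,t$ for incidence from the left (inner) end and $r',t'$ for incidence from the right. Let $T_1\ge T_2\ge\dots$ be the eigenvalues of $t^\dagger t$, and put

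$$
g=\sum_iT_i,\qquad X_n=-\sum_{i\le n}\ln T_i .
$$

Thus $e^{-X_n/2}=\|\wedge^nt\|$, where $\wedge^n$ is the exterior power. An overbar denotes the disorder average.

We make three assumptions about a family of samples.

- **(A1) Scaling limit.** Whenever the size tends to infinity and the modulus tends to $m$, the joint law of $T_1,\dots,T_n$ converges for every $n$, to a limit depending only on $m$. We write $\langle\cdot\rangle_m$ for the limiting average.
- **(A2) Finite conductance.** In the same limit, $\limsup\overline g\le g_0<\infty$ for all $m\ge1$.
- **(A3) No ballistic channel.** Under the limiting laws, $T_1\to0$ in probability as $m\to\infty$.

**Theorem.** *Assume (A1)–(A3), and let $n\ge1$.*

*(a) Under the limiting laws, $X_n/m$ converges in probability to a constant $\sigma_n\in(0,\infty]$ as $m\to\infty$. Equation (2) holds with $\sigma=\sigma_1$.*

*(b) The same constant governs infinitely long lattice samples:*

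$$
\lim_{q\to0^+}\ \lim_{{\rm size}\to\infty}\ \lim_{m\to\infty}\frac{-\ln\overline{e^{-qX_n}}}{qm}=\sigma_n . \tag{5}
$$

*(c) For annuli or half annuli, let $\rho$ be the LDOS on the central link of the disc or half disc of radius $R$ with an absorbing rim. Then*

$$
\lim_{q\to0^+}\ \lim_{R\to\infty}\frac{-\ln\overline{\rho^q}}{q\ln R}=\sigma_1 . \tag{6}
$$

*Each inner limit may be read as an upper or a lower limit.*

As in Ref. [3], we obtain the typical quantities from the moments at small $q$. Thus the left side of Eq. (6) defines $\alpha_0-2$. For $n=1$, the left side of Eq. (5) defines $M/2\pi\xi_p$ on cylinders and $M/\pi\xi_o$ on strips. The theorem then gives Eqs. (3) and (4).

### B. Averaging over a junction

Cut a sample into independent blocks $1,\dots,k$. Multiply all right-moving channels at the cut between blocks $j$ and $j+1$ by an independent uniform phase $z_j$. This does not change the law of the transmission eigenvalues. For the $\mathbb Z_2$ network, it is gauge equivalent to multiplying both directions by $z_j^{1/2}$.

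Summing multiple reflections gives

$$
t=t_k\tilde R_{k-1}t_{k-1}\cdots\tilde R_1t_1,\qquad
\tilde R_j=\big(z_j^{-1}-r'_{[1,j]}r_{j+1}\big)^{-1}, \tag{7}
$$

where $r'_{[1,j]}$ belongs to the first $j$ blocks together. Write

$$
t_j=v_j\Theta_j^{1/2}u_j,\qquad t_j'=v_j'\Theta_j^{1/2}u_j' .
$$

Here $\Theta_j$ is the diagonal matrix of ordered transmission eigenvalues, padded with zeros when necessary, and $u_j,v_j,u_j',v_j'$ are partial isometries. We denote Schatten norms by $\|\cdot\|_a$ and the operator norm by $\|\cdot\|$.

Our first estimate is a variant of the weak-$L^1$ resolvent bound of Ref. [12].

**Lemma 1.** *Let $W$ be a contraction and $z$ a uniform phase. For fixed matrices $A,B$ of any dimensions and $0<s\le1/2$,*

$$
\overline{\|A(1-zW)^{-1}B\|_{4/3}^{\,s}}\le\big(120\,\|A\|_2\|B\|_2\big)^s .
$$

*Proof.* Normalize $\|A\|_2=\|B\|_2=1$ and let $V=(A^\dagger,B)$. The matrix $F$ in the lemma is a submatrix of $\Phi(z)=V^\dagger(1-zW)^{-1}V$.

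The Hermitian part of $\Phi$ is nonnegative for $|z|\le1$. Hence, for $\mu>0$, the rational function $\det(1+\Phi/\mu)$ has no zeros or poles in the open disc. Jensen's formula gives

$$
\overline{\ln|\det(1+\Phi/\mu)|}=\ln\det(1+V^\dagger V/\mu)\le2/\mu .
$$

The same positivity gives $|\det(1+\Phi/\mu)|^2\ge\det(1+\Phi^\dagger\Phi/\mu^2)$. The mean number of singular values of $\Phi$ above $\mu$ is therefore at most $4/(\mu\ln2)<6/\mu$. The same bound holds for $F$.

Treating singular values above and below $\mu$ separately, we find

$$
\Pr(\|F\|_{4/3}>\mu)\le\frac6\mu+\mu^{-4/3}\int_0^\mu\frac43x^{1/3}\,\frac6x\,dx=\frac{30}{\mu}.
$$

Integration proves the case $s=1/2$. Smaller $s$ follow from Jensen's inequality. ∎

The next lemma controls the weakly transmitted channels, whose number diverges with the size.

**Lemma 2.** *For every $p>0$ there are constants $m_p$, $s_p>0$ and $H_p$ such that, in the limit of (A1),*

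$$
\limsup\overline{({\rm tr}\,\Theta^p)^{s_p}}\le H_p\qquad\text{for all }m\ge m_p .
$$

*Proof.* The case $p=1$ is (A2). Suppose that the claim holds for some $p\le1$. Cut the sample into two blocks of equal modulus, and let $h_j={\rm tr}\,\Theta_j^p$. Then

$$
t=v_2\Theta_2^{(1-p)/2}\,Y\,\Theta_1^{(1-p)/2}u_1,\qquad Y=\Theta_2^{p/2}u_2\tilde R_1v_1\Theta_1^{p/2}.
$$

Hölder's inequality gives $\|t\|_a\le(h_1h_2)^{(1-p)/2p}\|Y\|_{4/3}$, with $1/a=1/p-1/4$. By Lemma 1 and independence,

$$
\overline{\|t\|_a^s}\le120^s\ \overline{h_1^{s/2p}}\ \overline{h_2^{s/2p}},
$$

which is bounded for small $s$. Since $\|t\|_a^a={\rm tr}\,\Theta^{a/2}$ and $a/2\le2p/3$, iteration reaches arbitrarily small $p$. Larger $p$ follow because $\Theta\le1$. ∎

### C. Upper bound on the transmission

Fix $0<p\le1/8$ and set

$$
Y_j=\Theta_{j+1}^pu_{j+1}\tilde R_jv_j\Theta_j^p,\qquad h_j=\max(1,{\rm tr}\,\Theta_j^{2p}).
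$$

Let $X_n^{(j)}$ refer to block $j$. The exterior power of Eq. (7) gives

$$
e^{-X_n/2}\le\prod_{j=1}^ke^{-(1/2-2p)X_n^{(j)}}\prod_{j=1}^{k-1}\|Y_j\|^n .
$$

Raise this to the power $2q$, with $q$ small. The matrix $Y_j$ depends on the phases only through $z_1,\dots,z_j$. We can therefore apply Lemma 1 to $z_{k-1},\dots,z_1$ in turn, obtaining

$$
\overline{e^{-qX_n}}\le\prod_{j=1}^k\overline{e^{-q(1-4p)X_n^{(j)}}(120h_j)^{2nq}} . \tag{8}
$$

Take blocks whose modulus tends to $m\ge m_{2p}$. By the Schwarz inequality, Lemma 2 and (A1), each factor in Eq. (8) has upper limit at most $e^{-qmb}$ at large size, where

$$
b=-\frac{\ln\langle e^{-2q(1-4p)X_n}\rangle_m}{2qm}-\frac{nK_p}{m}.
$$

The constant $K_p$ does not depend on $n$, $m$ or $q$. As $q\to0$, $b$ increases to $[(1-4p)\langle X_n\rangle_m-nK_p]/m$. We define

$$
\sigma_n=\sup_{p\le1/8,\ m\ge m_{2p}}\frac{(1-4p)\langle X_n\rangle_m-nK_p}{m}. \tag{9}
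$$

A sample of very large modulus can be cut into equal blocks of modulus arbitrarily close to $m$. Equation (8) therefore shows that the left side of Eq. (5) is at least $\sigma_n$.

Next we prove part (a), by the usual superadditivity argument. Cut a sample of modulus $m'$ into blocks of modulus $m$ and one block of modulus between $m$ and $2m$. Letting the size diverge in Eq. (8) gives

$$
\langle e^{-qX_n}\rangle_{m'}\le Ce^{-qbm'},
$$

with $C$ independent of $m'$. By Markov's inequality, the probability that $X_n/m'$ lies below any fixed number smaller than $\sigma_n$ tends to zero.

Equation (9) also gives $\limsup_{m'}\langle X_n\rangle_{m'}/m'\le\sigma_n$. Since $X_n\ge0$, these two facts imply $X_n/m'\to\sigma_n$ in probability. Equation (2) follows from $T_1\le g\le T_1^{1-p}\,{\rm tr}\,\Theta^p$ and Lemma 2, on letting $p\to0$.

Two further properties follow from Eq. (9):

- By (A3), $\langle X_1\rangle_m\to\infty$. Hence $\sigma_1>0$.
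- Since $T_i\le g/i$, we have $\langle X_n\rangle_m\ge\ln n!-n\ln g_0$. Hence $\sigma_n/n\to\infty$.

Put $\sigma_0=0$ and $\lambda_n=\sigma_n-\sigma_{n-1}$ as long as $\sigma_{n-1}<\infty$. Then $-m^{-1}\ln T_n\to\lambda_n$ in probability. The $\lambda_n$ are positive, nondecreasing and unbounded.

### D. Lower bound on the transmission

Choose an index $\ell$ with $\sigma_\ell<\infty$ and $\lambda_{\ell+1}>\lambda_\ell$. Fix

$$
0<\delta<\min(\lambda_1,\lambda_{\ell+1}-\lambda_\ell).
$$

Choose $p\le1/8$ and $\epsilon>0$ so small that

$$
2p\sigma_\ell+(\ell+2)\epsilon<\delta/8 . \tag{10}
$$

All blocks below have modulus close to a large number $m$.

*Good junctions.* Split each transmission matrix symmetrically, as $t_j=A_jB_j$ and $t_j'=A_j'B_j'$. Here $A_j=v_j\Theta_j^{1/4}$ and $B_j=\Theta_j^{1/4}u_j$, and likewise with primes.

Let $R_j=(z_j^{-1}-r_j'r_{j+1})^{-1}$. Unlike $\tilde R_j$, this involves only two blocks. The junction has two forward amplitudes and two turning amplitudes:

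$$
\begin{aligned}
F_j&=B_{j+1}R_jA_j, & F_j'&=B_j'(1+r_{j+1}R_jr_j')A_{j+1}',\\
U_j&=B_j'r_{j+1}R_jA_j, & U_j'&=B_{j+1}R_jr_j'A_{j+1}'.
\end{aligned} \tag{11}
$$

Call junction $j$ *good* if the following hold.

1. Both adjacent blocks satisfy $T_1<e^{-\delta m}$, $T_{\ell+1}<e^{-\delta m}T_\ell$ and $|X_\ell-\sigma_\ell m|<\epsilon m$.
2. The two blocks joined together satisfy $X_\ell<2(\sigma_\ell+\epsilon)m$.
3. The four matrices (11), with every $\Theta^{1/4}$ replaced by $\Theta^p$, have norm at most $e^{\epsilon m}$.

Conditions 1 and 2 have high probability by part (a) and (A1). Condition 3 has high probability by Lemmas 1 and 2, since $1+r_{j+1}R_jr_j'=(1-z_jr_{j+1}r_j')^{-1}$. Thus, for all sufficiently large sizes, each junction is bad with probability at most $\beta(m)$, where $\beta(m)\to0$.

**Lemma 3 (avalanche principle).** *There is an $m_*$, independent of $k$ and of the channel numbers, with the following property. If $m\ge m_*$ and all junctions of a chain of $k\ge2$ blocks are good, then*

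$$
X_\ell\le k\,[(\sigma_\ell+6\epsilon)m+3]. \tag{12}
$$

*Proof.* *Step 1: backscattering is small.* By conditions 1 and 3, the matrices (11) have norm at most $\eta=e^{(\epsilon-\delta/4)m}$. We may assume $\eta\le1/4$.

The composition rule for reflection matrices gives

$$
r'_{[1,j]}=r_j'+A_jQ_jB_j',\qquad Q_1=0,\qquad Q_{j+1}=B_{j+1}\tilde R_jr'_{[1,j]}A_{j+1}' .
$$

Define $\tilde F_j=B_{j+1}\tilde R_jA_j$. The resolvent identity $\tilde R_j=R_j+\tilde R_jA_jQ_jB_j'r_{j+1}R_j$ yields the exact recursion

$$
\tilde F_j=F_j(1-Q_jU_j)^{-1},\qquad Q_{j+1}=U_j'+\tilde F_jQ_jF_j' . \tag{13}
$$

By induction, $\|Q_j\|\le2\eta$. Hence $\tilde F_j=F_j(1+E_j)$ with $\|E_j\|\le4\eta^2$. Equation (7) becomes

$$
t=A_k\tilde F_{k-1}\cdots\tilde F_1B_1 . \tag{14}
$$

*Step 2: each factor is nearly of rank one.* Let $\mathbf e=e_1\wedge\dots\wedge e_\ell$, and let $\Pi$ be the projector onto $\mathbf e$. For $a\ge1/8$, condition 1 gives

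$$
\wedge^\ell\Theta_j^a=e^{-aX_\ell^{(j)}}(\Pi+\Delta),\qquad\|\Delta\|\le\kappa=e^{-\delta m/8}.
$$

Put $Y=\Theta_{j+1}^pu_{j+1}R_jv_j\Theta_j^p$ and $c=\langle\mathbf e|\wedge^\ell Y|\mathbf e\rangle$. By condition 3,

$$
\wedge^\ell\big(\Theta_{j+1}^aY\Theta_j^a\big)=e^{-a(X_\ell^{(j)}+X_\ell^{(j+1)})}(c\Pi+D),\qquad
\|D\|\le3\kappa e^{\ell\epsilon m}. \tag{15}
$$

For $a=1/2-p$, the matrix in parentheses on the left is the transmission matrix of the two joined blocks, up to partial isometries. Conditions 1 and 2 therefore imply

$$
|c|+3\kappa e^{\ell\epsilon m}\ge e^{-(2p\sigma_\ell+2\epsilon)m}.
$$

By Eq. (10), the second term is exponentially smaller than the right side. Thus, for large $m$,

$$
|c|\ge\tfrac12e^{-(2p\sigma_\ell+2\epsilon)m},
$$

and the error in Eq. (15) is exponentially small compared with $|c|$.

For $a=1/4-p$, the same matrix is $F_j$. Combining Eq. (15) with Step 1, we obtain for large $m$

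$$
\wedge^\ell\tilde F_j=f_j(\Pi+\mathcal E_j),\qquad
\|\mathcal E_j\|\le\tfrac1{10},\qquad
|f_j|\ge\tfrac12e^{-(\sigma_\ell/2+3\epsilon)m}.
$$

*Step 3: the product cannot cancel.* Consider a vector $\mathbf e+y$ with $y\perp\mathbf e$ and $\|y\|\le1$. Its image under $\Pi+\mathcal E_j$ has an $\mathbf e$ component of modulus at least $3/4$ and an orthogonal component of norm at most $1/4$.

The cone spanned by such vectors is therefore preserved, and the $\mathbf e$ component shrinks by less than a factor of two at each step. Equation (14) gives

$$
e^{-X_\ell/2}\ge e^{-(X_\ell^{(1)}+X_\ell^{(k)})/4}\prod_{j=1}^{k-1}\frac{|f_j|}{2},
$$

which implies Eq. (12). ∎

The event that junction $j$ is bad is independent of all the junctions other than $j-1$, $j$ and $j+1$. For $\beta\le1/8$ we have $\beta\le4\beta(1-4\beta)^2$. The Lovász local lemma [13] then shows that all junctions are good with probability at least $(1-4\beta)^k$. Restricting the disorder average to this event gives

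$$
\frac{-\ln\overline{e^{-qX_\ell}}}{km}\le q(\sigma_\ell+6\epsilon)+\frac{3q-\ln(1-4\beta)}{m}.
$$

Take $k\to\infty$, then the size to infinity, then $m\to\infty$, and finally $\epsilon\to0$. The right side tends to $q\sigma_\ell$. Together with Sec. II C, this proves Eq. (5) for $n=\ell$.

Now let $n$ be arbitrary. If $\sigma_n=\infty$, Sec. II C already suffices. Otherwise, let $\ell_0+1,\dots,\ell_1$ be the indices at which $\lambda_i=\lambda_n$. This set is finite. Require the junctions to be good for both $\ell_0$ and $\ell_1$, with no condition for $\ell_0=0$.

The sequence $X_i$ is convex in $i$, while $\sigma_i$ is linear on $[\ell_0,\ell_1]$. Hence Eq. (12) at the two endpoints implies Eq. (12) at $n$. This completes part (b).

### E. The local density of states

Let $z$ be the phase of the central link and $\zeta$ the amplitude to return to it. In the $\mathbb Z_2$ network, Kramers symmetry makes the return matrix a multiple of the identity. The LDOS is

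$$
\rho={\rm Re}\,\frac{1+z\zeta}{1-z\zeta}=\frac{T_c}{|1-z\zeta|^2},\qquad T_c=1-|\zeta|^2 .
$$

Here $T_c$ is the transmission probability from a point contact on that link to the rim. Averaging over $z$ gives, for $q<1/2$,

$$
\overline{T_c^q}\le\overline{\rho^q}\le C_q\overline{T_c^q}.
$$

It therefore suffices to study $T_c$.

Divide the disc into a core of fixed radius $R_1$ and an annulus. Treating the core as one more block in Eq. (8) costs only a constant factor. Thus the left side of Eq. (6) is at least $\sigma_1$.

For the opposite inequality, condition on the annulus. Among its $N$ incoming inner channels, choose a channel $y$ with $\|t|y\rangle\|^2\ge T_1/N$. Choose a shortest path through the core from the contact to $y$, and let $w\ne0$ be the product of its node amplitudes.

The total transmission amplitude is bounded and holomorphic when the phases of the core and cut links range over the unit polydisc. Its norm to the power $2q$ is therefore plurisubharmonic. Replacing a phase average by the value at zero can only decrease it.

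First set all phases off the path to zero. The amplitude is then divisible by the product of the phases on the path. Divide by this product, which has modulus one on the unit torus, and set these phases to zero too. What remains is $w\,t|y\rangle$. Hence

$$
\overline{T_c^q}\ge c(R_1,q)\,\overline{T_1^q},
$$

where $c(R_1,q)>0$ does not depend on $R$. Since $R_1$ can be arbitrarily large, part (b) completes the proof of Eq. (6). ∎

## III. CONSEQUENCES FOR TWO-DIMENSIONAL TRANSITIONS

### A. Cylinder geometry and bulk exponents

Assume (A1)–(A3) for cylinders and annuli, with finite $\sigma$. Equation (3) gives

$$
\frac{M}{\xi_p}-2\pi(\alpha_0^b-2)=2\pi\big(\sigma^{\rm cyl}-\sigma^{\rm ann}\big).
$$

The bulk relation thus holds exactly when the limiting conductances decay at the same rate per unit modulus. A sufficient condition is that a Corbino disc and a cylinder of equal modulus have the same limiting conductance distribution. Agreement of $\ln g$ up to $o(m)$ is already enough.

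If the limiting laws of all transmission eigenvalues agree, every $\sigma_n$ agrees as well. By Eq. (5), the sum of the $n$ smallest Q1D decay rates of $T_i$ is then $2\pi\sigma_n^{\rm ann}/M$. This is the transport form of the relations of Ref. [6]. For $n>1$, the two-dimensional exponent here is defined by transmission through an annulus.

### B. Strip geometry and surface exponents

Equation (4) gives in the same way

$$
\frac{M}{\xi_o}-\pi(\alpha_0^s-2)=\pi\big(\sigma^{\rm strip}-\sigma^{\rm half}\big).
$$

The proof does not depend on the type of reflecting wall. It covers the integer quantum Hall transition. It also covers the symplectic transitions from a metal to an ordinary insulator and to a $\mathbb Z_2$ insulator, which are realized by the two wall types of the $\mathbb Z_2$ network [11].

### C. Scope of the result

The theorem is conditional. We have not proved (A1)–(A3) at these transitions, nor the equality of the rates for different families.

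We have defined typical exponents by taking $q\to0^+$ last. One can instead average logarithms directly, which gives the Lyapunov exponent at fixed $M$. Jensen's inequality,

$$
\overline{X_n}\ge-q^{-1}\ln\overline{e^{-qX_n}},
$$

shows that the lower limit of the resulting amplitude is at least $\sigma_n$. Equality needs more information, since (A1) cannot detect very strong barriers whose probability vanishes with the size.

One sufficient condition is that the variance of $X_n$, in the ensemble reweighted by $e^{-qX_n}$, is at most $Km$ for large $m$ and all small $q\ge0$, with $K$ independent of the size. Taylor's formula then bounds the gap in Jensen's inequality by $qKm/2$, and the two definitions agree. The same argument applies to $-\ln\rho$. Regularity of this kind at $q=0$ is also used in the expansions of Refs. [3,6].

Finally, the proof uses uniform $U(1)$ phases. It does not cover the $SU(2)$ network of class C, where $x_\rho\ne0$.

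## IV. CONCLUSIONS

For random-phase networks, a scaling limit of the transmission statistics with finite mean conductance and no ballistic channel determines both $\alpha_0$ and the Q1D amplitude $M/\xi$. Each is fixed by a decay rate of the limiting conductance, as summarized in Table I. Their existence and universality thus follow from those of macroscopic transport.

The bulk and surface relations (1) are then equivalent to the equality of these rates in conformally equivalent geometries. They require no primary field, fusion rule or parabolic spectrum.

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] J. L. Cardy, J. Phys. A **17**, L385 (1984); A. W. W. Ludwig, Nucl. Phys. B **330**, 639 (1990); M. Janssen, Int. J. Mod. Phys. B **8**, 943 (1994).

[3] H. Obuse, A. R. Subramaniam, A. Furusaki, I. A. Gruzberg, and A. W. W. Ludwig, Phys. Rev. B **82**, 035309 (2010).

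[4] J. F. Karcher, N. Charles, I. A. Gruzberg, and A. D. Mirlin, Ann. Phys. **435**, 168584 (2021); J. F. Karcher, I. A. Gruzberg, and A. D. Mirlin, Phys. Rev. B **105**, 184205 (2022); J. Padayasi and I. A. Gruzberg, Phys. Rev. Lett. **131**, 266401 (2023).

[5] S. Mu, A. A. Saberi, and M. R. Zirnbauer, arXiv:2606.21679.

[6] S. S. Babkin, J. F. Karcher, I. S. Burmistrov, and A. D. Mirlin, arXiv:2306.09455.

[7] M. Janssen, M. Metzler, and M. R. Zirnbauer, Phys. Rev. B **59**, 15836 (1999); I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).

[8] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[9] M. Goldstein and W. Schlag, Ann. Math. **154**, 155 (2001).

[10] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

[11] H. Obuse, A. Furusaki, S. Ryu, and C. Mudry, arXiv:cond-mat/0702199 and arXiv:0805.4043.

[12] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

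[13] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Chap. 5.
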